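# Euclidean algorithms are Gaussian: a short proof at full strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the central and local limit theorems of Baladi and Vallée. It covers all three algorithms and all costs of moderate growth, with the optimal rates and with power-saving errors for the moments. The hard step in existing proofs is a Dolgopyat estimate. We obtain it by showing that an almost fixed point of the transfer operator in $W^{1,2}$, translated by a fraction of a wavelength, would have to pick up two different phases.

## 1. Introduction

### The theorem

One step of a Euclidean algorithm writes $1/x=m+\epsilon T(x)$, where $T(x)\in I$ and $\epsilon=\pm1$, with $\epsilon=1$ if $T(x)=0$. We consider three algorithms.

| algorithm | $I$ | inputs $x$ | digits $(m,\epsilon)$ | range of $1/x-m$ |
|---|---|---|---|---|
| standard | $[0,1]$ | $(0,1)$ | $m\ge1$, $\epsilon=1$ | $[0,1)$ |
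| centered | $[0,\frac12]$ | $(0,\frac12]$ | $m\ge2$, except $(2,-1)$ | $[-\frac12,\frac12)$ |
| odd | $[0,1]$ | $(0,1]$ | $m\ge1$ odd, except $(1,-1)$ | $[-1,1)$ |

We identify a digit with the inverse branch $h(x)=1/(m+\epsilon x)$. Let $\mathcal H$ be the set of digits. The set $\mathcal H^n$ of *words of length $n$* consists of their $n$-fold compositions. The intervals $h(I)$, $h\in\mathcal H^n$, tile $I$ up to a countable set.

A *cost of moderate growth* is a nonzero function $c:\mathcal H\to[0,\infty)$ with $c(m,\epsilon)=O(\log 2m)$. Since $|h'|\asymp m^{-2}$, this is equivalent to the definition in [BV]. Extend $c$ additively to words. For rational $x$, let $C(x)$ be the total cost of the digits produced until the orbit of $x$ reaches $0$.

Let $\mathbb P_N$ be the uniform probability on the pairs $(u,v)$ of positive integers such that $v\le N$ and $u/v$ is an input. One may take either all such pairs or only the coprime ones.

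For real $(s,w)$ near $(1,0)$, the pressure is
$$\Lambda(s,w)=\lim_{n\to\infty}\frac1n\log\sum_{h\in\mathcal H^n}e^{wc(h)}|h'(0)|^s .$$
We shall see that it is analytic and is the logarithm of the dominant eigenvalue of the transfer operator. Subscripts on $\Lambda$ denote partial derivatives at $(1,0)$. Let $\psi$ be the invariant probability density of $T$.

**Theorem 1** ([BV, Theorems 3 and 4]). *There is $\gamma>0$, depending only on the algorithm, such that the following hold for every cost of moderate growth and all $N\ge3$.*

*(a) We have*
$$\Lambda_s=-\int_I\log|T'|\,\psi<0,\qquad \Lambda_w=\sum_{h\in\mathcal H}c(h)\int_{h(I)}\psi>0,\qquad\Lambda_{ww}\ge0 .$$
*The numbers*
$$\mu=\frac2{|\Lambda_s|},\quad \delta^2=\frac{2\Lambda_{ss}}{|\Lambda_s|^3},\quad \mu(c)=\mu\Lambda_w,\quad \delta^2(c)=\delta^2\Lambda_w^2+\mu\Lambda_{ww}+\mu^2\Lambda_w\Lambda_{sw}$$
*are positive. For $c\equiv1$, $\mu(c)=\mu$ and $\delta^2(c)=\delta^2$.*

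*(b) Uniformly in $y\in\mathbb R$,*
$$\mathbb P_N\left[\frac{C-\mu(c)\log N}{\delta(c)\sqrt{\log N}}\le y\right]=\frac1{\sqrt{2\pi}}\int_{-\infty}^ye^{-x^2/2}dx+O\left(\frac1{\sqrt{\log N}}\right).$$

*(c) There are $r>0$ and polynomials $P_j(X)$ with leading term $(\mu(c)X)^j$ such that, uniformly in $j\ge1$,*
$$\mathbb E_N[C^j]=P_j(\log N)+O(j!\,r^{-j}N^{-\gamma}).$$
*The variance of $C$ is $\delta^2(c)\log N+\delta_1(c)+O(N^{-\gamma})$ for a constant $\delta_1(c)$.*

*(d) Suppose $c$ is lattice with span $d$, that is, $d>0$ is the largest number with $c(\mathcal H)\subset d\mathbb Z$. Then, uniformly in $y\in\mathbb R$,*
$$\mathbb P_N\left[-\tfrac d2<C-\mu(c)\log N-y\,\delta(c)\sqrt{\log N}\le\tfrac d2\right]=\frac{d\,e^{-y^2/2}}{\delta(c)\sqrt{2\pi\log N}}+O\left(\frac1{\log N}\right).$$

In [BV], the numbers $\Lambda_w,\Lambda_{ww},\Lambda_{sw}$ are called $\hat\mu(c),\hat\delta^2(c),\chi(c)$. Two details differ from the arXiv text of [BV].

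- The factor $d$ in (d) is omitted there. Rescaling $c$ shows that it is needed.
- The error for the $j$-th moment is given there as $O((\log N)^{2j}N^{-\gamma})$, uniformly in $j$. Part (c) implies this bound, with a constant independent of $j$, once $(\log N)^2\ge j/r$. Some threshold $N\ge N_0(j)$ is necessary, as shown at the end of §6.

### Previous proofs

Hensley [He] proved central and local limit theorems for the number of steps of the standard algorithm, with rate $(\log N)^{-1/24}$. Baladi and Vallée proved Theorem 1, building on Vallée's transfer operator method [Va]. Their smoothing step was corrected by Cesaratto [Ce] and removed, for the number of steps, by Lee and Sun [LS]. The extensions in [BD, KLL] follow the same strategy. Morris [Mo] gave a much shorter proof of the Gaussian limit for bounded costs, but it yields no rate, no power saving and no local theorem.

All proofs of the full theorem known to me rest on an estimate of Dolgopyat type [D1] for the transfer operator at $s=1+it$ with $|t|$ large. I know three routes to such estimates.

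1. The route of [BV] takes about $\log|t|$ iterates. It counts nearly parallel pairs of branches using a dual algorithm, bounds the other pairs by van der Corput's lemma, and then passes between three norms.
2. The route of [D1, BV2, AGY, AM] uses two branches. It constructs majorants with cut-off functions adapted to each iterate, and an invariant cone.
3. The route of [Ts, Fa, CH, CF] uses Fourier or microlocal analysis on Sobolev spaces.

### What is new

The new ingredient is the proof of Proposition 2. It takes about a page and uses the expansion of a square and the triangle inequality. It needs no oscillatory integrals, dual algorithms, cones or cut-offs, and the word lengths do not depend on $t$. The same proposition gives aperiodicity and the spectral gap, so no quasi-compactness theorem is needed either. The identity behind it also gives the positivity of the variance.

The frequency-dependent norms, the two-branch condition and the use of approximate eigenfunctions go back to Dolgopyat [D1, D2]. The passage from operators to limit laws follows the outline of [BV], without the smoothed probability model.

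No result of [BV] is used. Beyond elementary real, complex and functional analysis, we use analytic perturbation of a simple eigenvalue, Perron's formula and Esseen's inequality. Each is stated where it is needed. Section 7, which is not needed for Theorem 1, also recovers the general operator estimate [BV, Theorem 2].

## 2. Branches and operators

Theorem 1 is invariant under multiplying $c$ by a positive constant. So we assume
$$c(h)\le\log(2/|h'(x)|)\qquad(h\in\mathcal H,\ x\in I).$$
With this normalization, the implied constants in §§2–3 do not depend on $c$.

### Contraction and nonlinearity

With $K=8$ and $\rho=1/2$, we have
$$|h'|\le K\rho^n,\qquad |h''/h'|\le K\qquad(h\in\mathcal H^n).\tag{1}$$
Indeed, a digit satisfies $|h'|=h^2\le1$, $|h''/h'|=2h\le2$ and $yh(y)\le\frac12$. For two digits and $y=h_2(x)$, this gives $|(h_1\circ h_2)'(x)|=(yh_1(y))^2\le\frac14$. Hence $|h'|\le2^{1-n}$ on $\mathcal H^n$. The chain rule then gives $|h''/h'|\le2\sum_{i\ge0}2^{1-i}=8$.

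Next, there is $\Delta>0$ such that, for arbitrarily large $n$, some $h,k\in\mathcal H^n$ satisfy
$$|\Psi'|\ge\Delta\ \text{ on }I,\qquad\text{where }\Psi=\log|h'/k'|.\tag{2}$$
To see this, note that the $n$-th iterate of $x\mapsto1/(m+x)$ is a Möbius map with pole $-\beta_n$, where $\beta_1=m$ and $\beta_{n+1}=m+1/\beta_n$. Thus $\beta_n\in[m,m+1]$, and this iterate has $h''/h'=-2/(x+\beta_n)$. Take $m=3$ for $h$ and $m=5$ for $k$, which all three algorithms allow. Then $|\Psi'(x)|\ge\frac2{x+4}-\frac2{x+5}\ge\frac1{15}$.

### Weights and norms

The functions $\sum_{h\in\mathcal H^n}|h'|$ have integral $|I|$, and by (1) their logarithms are $K$-Lipschitz. By Arzelà–Ascoli, a subsequence of their Cesàro means converges uniformly. After normalization, the limit is a positive Lipschitz probability density $\psi$ with $\sum_{h\in\mathcal H}|h'|\,\psi\circ h=\psi$.

For a word $h$, put $p_h=|h'|\,(\psi\circ h)/\psi$. Then $\min p_h>0$, and
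$$\sum_{h\in\mathcal H^n}p_h=1,\qquad \int_I p_h\,(g\circ h)\,\psi=\int_{h(I)}g\,\psi,\qquad |p_h'|\ll p_h .\tag{3}$$

Write $\langle f,g\rangle=\int_I f\bar g\,\psi$ and $\|f\|=\langle f,f\rangle^{1/2}$. Let $W$ be the space of absolutely continuous $f:I\to\mathbb C$ with $f'\in L^2$. It carries the equivalent norms
$$\|f\|_t=\|f\|+\frac{\|f'\|}{1+|t|}\qquad(t\in\mathbb R).$$
We use the same notation for operator norms. Integrating $(|f|^2)'$ gives $\sup|f|^2\ll\|f\|^2+\|f\|\|f'\|$, so
$$\sup|f|\ll(1+|t|)^{1/2}\|f\|_t.\tag{4}$$
A change of variables and (1) give
$$\|(f\circ h)'\|\ll\rho^{n/2}\|f'\|\qquad(h\in\mathcal H^n).\tag{5}$$

### The transfer operator

For complex $s,w$, we write $t=\Im s$ and define
$$L_{s,w}f=\sum_{h\in\mathcal H}p_ha_h\,f\circ h,\qquad a_h=|h'|^{s-1}e^{wc(h)}.$$
The iterate $L_{s,w}^n$ is the same sum over $\mathcal H^n$, and
$$(L_{s,w}^nf)'=\sum_{h\in\mathcal H^n}p_ha_h\left[\Big(\frac{p_h'}{p_h}+(s-1)\frac{h''}{h'}\Big)f\circ h+h'\cdot f'\circ h\right].\tag{6}$$
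For any functions $b_h$, and sums over any subset of $\mathcal H^n$, Cauchy–Schwarz and (3) give
$$\Big\|\sum p_hb_h\,g\circ h\Big\|\le\sup_I\Big(\sum p_h|b_h|^2\Big)^{1/2}\|g\|.\tag{7}$$

In the tube $|\Re s-1|,|\Re w|\le\frac1{10}$, a digit satisfies $p_h|a_h|^2\ll|h'|^{3/5}\ll m^{-6/5}$. Apply (7) to the tails of the series for $L_{s,w}f$ and for its derivative. It shows that the series defining $L_{s,w}$ converges in operator norm on $W$, locally uniformly in the tube, and that $\|L_{s,w}\|_t\ll1$. So $L_{s,w}$ is holomorphic in $(s,w)$. The norms $\|\cdot\|_t$ and $\|\cdot\|_{t'}$ agree within a factor $2$ when $|t-t'|\le1$, so Cauchy's inequality gives
$$\|L_{s,w}\|_t+\|\partial_sL_{s,w}\|_t+\|\partial_wL_{s,w}\|_t\ll1\qquad\big(|\Re s-1|,|\Re w|\le\tfrac1{20}\big).\tag{8}$$

## 3. The key estimate

A *twist of frequency $t\in\mathbb R$* is an operator
$$Lf=\sum_{h\in\mathcal H}p_ha_h\,f\circ h,\qquad a_h=\omega_h|h'|^{it},$$
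where the $\omega_h$ are arbitrary constants of modulus $1$. We extend them multiplicatively to words. For real $\tau$, the operator $L_{1+it,i\tau}$ is a twist. If $L$ is a twist and $|z|=1$, then so is $zL$.

Formula (6) holds for twists, with $s=1+it$. Together with (7) it gives
$$\|L^nf\|\le\|f\|,\qquad\|(L^nf)'\|\le O(1+|t|)\,\|f\|+K\rho^n\|f'\|.\tag{9}$$
In particular $\|L^n\|_t\ll1$, uniformly in $n$ and $L$. Expanding the square and using (3) gives
$$\sum_{h\in\mathcal H^n}\int_Ip_h\,|a_h\,f\circ h-f|^2\,\psi=2\,\Re\langle f-L^nf,f\rangle.\tag{10}$$

**Proposition 2.**

*(i) For every $t_0>0$ there is $M$ such that, for every twist of frequency $|t|\ge t_0$, the operator $1-L$ is invertible on $W$ and $\|(1-L)^{-1}\|_t\le M$.*

*(ii) If $L$ is a twist of frequency $0$ and some $\omega_h\ne1$, then $1-L$ is invertible on $W$.*

*(iii) The operator $1-L_{1,0}$ is invertible on the invariant subspace $W_0=\{f:\langle f,1\rangle=0\}$.*

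**Proof.** A twist has spectral radius at most $1$. If $1$ lies in its spectrum, it is therefore a boundary point of the spectrum, and hence an approximate eigenvalue. So if any of the assertions fails, there is a sequence of triples $(L,t,f)$ with
$$\|f\|_t=1,\qquad\|f-Lf\|_t\to0 .$$
In (ii) and (iii) the operator is fixed, and in (iii) we have $f\in W_0$. We suppress the index. The symbol $o(1)$ refers to the limit along this sequence, with all words held fixed.

*Step 1: $f$ is almost fixed by each branch.* The powers of $L$ are uniformly bounded, so $\|f-L^nf\|_t\to0$ for every fixed $n$. Use (9) with an $n$ such that $K\rho^n\le\frac12$. This gives $\|f'\|/(1+|t|)\ll\|f\|+o(1)$. Since $\|f\|_t=1$, it follows that
$$\liminf\|f\|>0.\tag{11}$$
Every term on the left of (10) is nonnegative, and $\min p_h>0$. Hence
$$\|f-a_h\,f\circ h\|\to0\qquad\text{for every fixed word }h.\tag{12}$$

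*Step 2: proof of (i).* Put $\kappa=\min(|I|/2,\,1/(2K))$ and $\eta=\kappa/(1+|t|)$. For a function $g$, define $g^*(x)=g(x+\eta)$ on the left half of $I$, and $g^*(x)=g(x-\eta)$ on the right half. Then
$$\|g^*\|\ll\|g\|,\qquad\|g^*-g\|\ll\eta\|g'\|.$$
Fix $h\in\mathcal H^n$, and consider the four functions
$$f^*,\qquad a_h^*\,(f\circ h)^*,\qquad a_h^*\,(f\circ h),\qquad (a_h^*/a_h)\,f .$$
By (12), the first two differ by $o(1)$ in the norm $\|\cdot\|$, and so do the last two. By (5), the middle two differ by $O(\eta\rho^{n/2}\|f'\|)=O(\rho^{n/2})$. Thus
$$\|f^*-(a_h^*/a_h)f\|\le O(\rho^{n/2})+o(1),$$
with an implied constant independent of $h$ and $n$. Apply this to the two words $h,k$ of (2), and subtract:
$$\|(a_h^*/a_h-a_k^*/a_k)f\|\le O(\rho^{n/2})+o(1).$$
The factor in front of $f$ has modulus $|e^{it(\Psi^*-\Psi)}-1|$. Since $\Delta\le|\Psi'|\le2K$, at every point of $I$ we have
$$\frac{\Delta\kappa t_0}{1+t_0}\le|t(\Psi^*-\Psi)|\le1 .$$
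So this factor is bounded below, independently of $n$ and $t$. Therefore $\limsup\|f\|\ll_{t_0}\rho^{n/2}$ for arbitrarily large $n$. This contradicts (11).

*Step 3: proof of (ii) and (iii).* Now $t=0$, so the sequence is bounded in $W$. By Arzelà–Ascoli, a subsequence converges uniformly to a continuous function $g$. By (11) and (12), $g\neq0$ and $g=\omega_h\,g\circ h$ for every word $h$. The oscillation of $g\circ h$ tends to $0$ as the length of $h$ grows. So $g$ is a nonzero constant, and every $\omega_h$ equals $1$. This contradicts the hypothesis in (ii), and contradicts $\langle g,1\rangle=0$ in (iii). ∎

Because the bound in (i) is uniform in $t$, it extends to a strip by perturbation.

**Corollary 3 (Dolgopyat estimate).** *For every $t_0>0$ there are $\alpha>0$ and $\theta<1$, independent of the normalized cost, such that*
$$\|L_{s,w}^n\|_t\le2M\theta^n\qquad(n\ge0,\ \ |t|\ge t_0,\ \ |\Re s-1|\le\alpha,\ \ |\Re w|\le\alpha).$$

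**Proof.** Let $L=L_{1+it,\,i\Im w}$. Proposition 2(i) applies to $zL$ for every $|z|=1$. So $L$ has spectral radius less than $1$, and the maximum principle gives $\|(1-zL)^{-1}\|_t\le M$ for $|z|\le1$.

By (8), $\|(1+\alpha)L_{s,w}-L\|_t\le1/(2M)$ if $\alpha$ is small. A Neumann series then gives $\|(1-z(1+\alpha)L_{s,w})^{-1}\|_t\le2M$ for $|z|\le1$. Cauchy's inequality for the coefficient of $z^n$ proves the claim with $\theta=1/(1+\alpha)$. ∎

## 4. The dominant eigenvalue and the constants

The operator $L_{1,0}$ fixes the constants and preserves $W_0$. By Proposition 2(ii) and (iii), its restriction to $W_0$ has no spectrum on the unit circle. So this restriction has spectral radius less than $1$.

We now use analytic perturbation theory [Ka, IV.3 and VII.1]. A simple isolated eigenvalue and its spectral projection persist, holomorphically, under holomorphic perturbations of small norm, and the rest of the spectrum is upper semicontinuous. Thus, near $(1,0)$,
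$$L_{s,w}=\lambda\Pi+Q,\qquad(1-L_{s,w})^{-1}=\frac{\lambda}{1-\lambda}\Pi+(1-Q)^{-1}\quad\text{if }\lambda\ne1.\tag{13}$$
Here $\lambda,\Pi,Q$ are holomorphic in $(s,w)$, the operator $\Pi$ is a projection of rank one, $\Pi Q=Q\Pi=0$, and $Q$ has spectral radius less than $\min(1,|\lambda|)$. At $(1,0)$ we have $\lambda=1$ and $\Pi f=\langle f,1\rangle$. By (8), the neighbourhood can be chosen independently of the normalized cost.

For real $(s,w)$ near $(1,0)$,
$$\sum_{h\in\mathcal H^n}e^{wc(h)}|h'(0)|^s\asymp(L_{s,w}^n1)(0)\sim\lambda^n\,(\Pi1)(0).$$
Hence $\lambda>0$ and $\Lambda=\log\lambda$. By Hölder's inequality $\Lambda$ is convex, so its Hessian is positive semidefinite.

Differentiating $\langle L_{s,w}\Pi1,1\rangle=\lambda\langle\Pi1,1\rangle$ at $(1,0)$ gives $\partial\lambda=\langle(\partial L)1,1\rangle$. By (3), this yields the formulas for $\Lambda_s$ and $\Lambda_w$ in Theorem 1(a). Their signs follow from $|T'(x)|=x^{-2}$ and from $c\ge0$, $c\not\equiv0$.

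Since $\Lambda_s\neq0$, the equation $\lambda(s(w),w)=1$ defines a holomorphic function $s(w)$ with $s(0)=1$. Put
$$U(w)=2(s(w)-1),\qquad b=s'(0)=\Lambda_w/|\Lambda_s|>0.$$
Implicit differentiation gives
$$U'(0)=2b=\mu(c),\qquad U''(0)=\mu\,(b^2\Lambda_{ss}+2b\Lambda_{sw}+\Lambda_{ww})=\delta^2(c)\ge0 .$$

Suppose that $\delta^2(c)=0$. For small real $\tau$, the twist $L_{1+ib\tau,i\tau}$ then has eigenvalue $\lambda=1+O(|\tau|^3)$. Its eigenfunction is $f=\Pi1=1+i\tau g+O(\tau^2)$ in $W$, for some $g\in W$. For this $f$ and fixed $n$, the right side of (10) is $O(|\tau|^3)$. Divide by $\tau^2$ and let $\tau\to0$ in each term on the left. We obtain
$$b\log|h'|+c(h)+g\circ h-g=0\qquad\text{for every word }h.$$
For the two words of (2), this gives $b\Psi'=(g\circ k)'-(g\circ h)'$. By (5), $b\Delta\ll\rho^{n/2}\|g'\|$ for arbitrarily large $n$, which is impossible. So $\delta^2(c)>0$.

For $c\equiv1$ we have $\Lambda(s,w)=\Lambda(s,0)+w$, so $\mu(c)=\mu$ and $\delta^2(c)=\delta^2$. This proves Theorem 1(a).

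## 5. Counting rationals

From now on, implied constants may depend on $c$.

**Proposition 4.**

*(i) There is $\gamma>0$, depending only on the algorithm, such that for some $r>0$,*
$$\mathbb E_N[e^{wC}]=A(w)N^{U(w)}+O(N^{-2\gamma})\qquad(|w|\le r),$$
*where $A$ is holomorphic and $A(0)=1$.*

*(ii) Let $J\subset\mathbb R$ be compact, and suppose that $e^{i\tau c}\not\equiv1$ on $\mathcal H$ for each $\tau\in J$. Then $\mathbb E_N[e^{i\tau C}]=O(N^{-\gamma'})$ uniformly on $J$, for some $\gamma'>0$.*

**Proof.** Let $\Phi_w(X)$ be the sum of $e^{wC(u/v)}$ over the pairs with $v\le X$ and $u/v$ in the interior $I^\circ$ of $I$. Leaving out the right endpoint of $I$ changes the sum by $O(X)$, which is negligible. We treat coprime pairs first.

*The Dirichlet series.* Let $q(x)$ be the reduced denominator of a rational $x$. For a digit $h$, and hence for every word, $q(h(x))=q(x)|h'(x)|^{-1/2}$.

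If the algorithm produces the word $h\in\mathcal H^n$ on the input $x$, then $x=h(0)$ and $q(x)^{-2}=|h'(0)|\le2^{1-n}$. The normalization of $c$ therefore gives
$$0\le C(x)\le\log\big(2^nq(x)^2\big)\le\log\big(2q(x)^4\big).\tag{14}$$
So the series
$$S(s,w)=\sum_{x\in\mathbb Q\cap I^\circ}q(x)^{-2s}e^{wC(x)}$$
converges absolutely for $\Re s>1+2|\Re w|$.

Let $E$ be the set of endpoints of the intervals $h(I)$, $h\in\mathcal H$, that lie in $I^\circ$. Then $I^\circ$ is the disjoint union of $E$ and the sets $h(I^\circ)$, and $T$ lowers denominators on $I^\circ$. So each rational in $I^\circ$ equals $h(y)$ for exactly one $y\in E$ and one word $h$, possibly empty. Moreover $C(h(y))=c(h)+C(y)$. Put
$$F_{s,w}f=\sum_{y\in E}q(y)^{-2s}e^{wC(y)}\psi(y)f(y).$$
Points of $E$ have numerator $1$ or $2$. So by (14), $F_{s,w}$ is holomorphic in the tube of §2, and $|F_{s,w}f|\ll\sup|f|$ there. Since
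$$\sum_{h\in\mathcal H^n}e^{wc(h)}|h'|^s=\psi\,L_{s,w}^n(1/\psi),$$
summing over $n$ and $y$ gives
$$S(s,w)=F_{s,w}(1-L_{s,w})^{-1}(1/\psi).\tag{15}$$
This identity holds wherever $S$ converges absolutely and Corollary 3 applies. Its right side provides the continuation of $S$.

*A strip with one pole.* Choose $t_0$, independent of $c$, with two properties. First, (13) holds for small $w$ and all $s$ in the square $|\Re s-1|,|t|\le t_0$. Second, $s=1$ is the only zero of $1-\lambda(s,0)$ in this square. Take $\alpha\le\min(t_0,\frac1{20})$ as in Corollary 3.

By Rouché's theorem there is $r\le\alpha/8$ such that, for $|w|\le r$, the only zero of $1-\lambda(\cdot,w)$ in the square is the simple zero $s(w)$, and $|U(w)|\le\alpha/4$.

Now use (13) for $|t|\le t_0$, and use Corollary 3 with (4) for $|t|\ge t_0$. They show that $S(\cdot,w)$ is holomorphic in the strip $|\Re s-1|\le\alpha$, apart from at most a simple pole at $s(w)$. They also show that
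$$S(s,w)\ll(1+|t|)^{1/2}\tag{16}$$
on the two boundary lines and on the part $|t|\ge t_0$ of the strip, uniformly for $|w|\le r$. The residue $R(w)$ is holomorphic in $w$, and $R(0)=|I|\,(F_{1,0}1)/|\Lambda_s|>0$.

*Extracting the sum.* Perron's formula of order two [Te, II.2], valid on any line of absolute convergence with positive real part, reads
$$\int_0^X\Phi_w(x)\,dx=\frac1{2\pi i}\int_{\Re s=1+\alpha}S(s,w)\frac{X^{2s+1}}{s(2s+1)}\,ds .$$
By (16), we may move the line to $\Re s=1-\alpha$. With $B(w)=R(w)/s(w)$, this gives
$$\int_0^X\Phi_w(x)\,dx=\int_0^XB(w)x^{2+U(w)}dx+O(X^{3-2\alpha}).$$

Put $Y=N^{1-\alpha}$. Subtract this identity at $X=N$ from the one at $X=N+Y$, and divide by $Y$. The error term becomes $O(N^{2-\alpha})$. On $[N,N+Y]$, both integrands vary by $O(YN^{1+\alpha/2})$. For $\Phi_w$, this is because $O(NY)$ fractions are added, each of weight $O(N^{4r})$ by (14). Hence
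$$\Phi_w(N)=B(w)N^{2+U(w)}+O(N^{2-\alpha/2}).$$
Dividing by the case $w=0$ proves (i), with $A=B/B(0)$ and $\gamma=\alpha/8$.

*Proof of (ii).* By Proposition 2(i) and (ii), $1-L_{1+it,i\tau}$ is invertible for all real $t$ and all $\tau\in J$. Use compactness for $|t|\le t_0$ and Corollary 3 for $|t|\ge t_0$. For some $\alpha'>0$, they show that $S(\cdot,i\tau)$ has no pole and satisfies (16) throughout $|\Re s-1|\le\alpha'$, uniformly in $\tau\in J$. The same extraction gives $\Phi_{i\tau}(N)\ll N^{2-\alpha'}$, which proves (ii).

*All pairs.* Dropping coprimality multiplies $S$ by $\zeta(2s)$. This factor is bounded and holomorphic in the strips above, and positive at $s=1$. The argument is unchanged. ∎

## 6. The limit theorems

In this section, $n=\log N$.

**Moments.** Differentiate Proposition 4(i) $j$ times at $w=0$. By Cauchy's inequality,
$$\mathbb E_N[C^j]=P_j(n)+O(j!\,r^{-j}N^{-2\gamma}),\qquad P_j(X)=\partial_w^j\big(A(w)e^{XU(w)}\big)\big|_{w=0}.$$
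The polynomial $P_j$ has leading term $(U'(0)X)^j$, and $P_2-P_1^2=U''(0)X+(\log A)''(0)$. The error in the variance is $O(nN^{-2\gamma})=O(N^{-\gamma})$. This proves Theorem 1(c).

**The characteristic function.** Put $\varphi(\tau)=\mathbb E_N[e^{i\tau(C-\mu(c)n)}]$ and $V=\delta^2(c)\,n$. The error in Proposition 4(i) is holomorphic and vanishes at $w=0$, so it is $O(|w|N^{-2\gamma})$ by Schwarz's lemma. Hence, for real $|\tau|\le r$,
$$\varphi(\tau)=(1+O(|\tau|))\,e^{-V\tau^2/2+O(n|\tau|^3)}+O(|\tau|N^{-2\gamma}).$$
Shrink $r$ so that the cubic term has modulus at most $V\tau^2/4$. Using $|e^z-1|\le|z|e^{|z|}$, we obtain
$$\big|\varphi(\tau)-e^{-V\tau^2/2}\big|\ll(|\tau|+n|\tau|^3)\,e^{-V\tau^2/4}+|\tau|N^{-2\gamma}\qquad(|\tau|\le r).\tag{17}$$

**Central limit theorem.** Esseen's inequality [Fe, XVI.3] bounds the uniform distance between the distribution function of $C-\mu(c)n$ and that of the centered Gaussian of variance $V$ by an absolute constant times
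$$\int_{-r}^r\big|\varphi(\tau)-e^{-V\tau^2/2}\big|\frac{d\tau}{|\tau|}+\frac1{r\sqrt V}.$$
By (17), this is $O(n^{-1/2})$. This proves Theorem 1(b).

**Local limit theorem.** We may assume $r<\pi/d$. For $z\in d\mathbb Z$, Fourier inversion gives
$$\mathbb P_N[C=z]=\frac d{2\pi}\int_{-\pi/d}^{\pi/d}\varphi(\tau)\,e^{-i\tau(z-\mu(c)n)}\,d\tau .$$
If $0<|\tau|\le\pi/d$, then $e^{i\tau c}\not\equiv1$, by maximality of $d$. So by Proposition 4(ii), the range $r\le|\tau|\le\pi/d$ contributes $O(N^{-\gamma'})$.

On $[-r,r]$, replacing $\varphi(\tau)$ by $e^{-V\tau^2/2}$ costs $O(1/n)$, by (17). Extending the Gaussian integral to $\mathbb R$ also costs $O(1/n)$. Thus, uniformly in $z$,
$$\mathbb P_N[C=z]=\frac d{\sqrt{2\pi V}}\,e^{-(z-\mu(c)n)^2/(2V)}+O(1/n).$$
The window in Theorem 1(d) contains exactly one $z\in d\mathbb Z$, and this $z$ satisfies $(z-\mu(c)n)/\sqrt V=y+O(n^{-1/2})$. Since $y\mapsto e^{-y^2/2}$ is Lipschitz, (d) follows. This completes the proof of Theorem 1. ∎

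**Remark on uniformity in $j$.** The error $O((\log N)^{2j}N^{-\gamma})$ cannot hold for all $j$ and all $N\ge N_0$ at once. If it did, each $A(w)N^{U(w)}$ with $N\ge N_0$ would extend to an entire function of exponential type. The quotients $(N'/N)^{U}$ would then be meromorphic of order at most $1$. Their order of vanishing at a given point would be an integer proportional to $\log(N'/N)$ for all $N,N'\ge N_0$, hence zero. By Hadamard's theorem $U$ would be linear, contradicting $U''(0)>0$.

## 7. Complement: the $C^1$ estimate for general maps

For completeness we recover [BV, Theorem 2]. Let $T$ be a map of a compact interval with countably many full $C^2$ branches. Assume (1), (2), and $\sum_{h\in\mathcal H}\sup|h'|^{\sigma_0}<\infty$ for some $\sigma_0<1$.

These assumptions hold for the "good class" of [BV] under their condition UNI(a). Only (2) needs comment. Let $\rho_*$ be their contraction ratio, and take $\rho=\rho_*^{3/4}$ in (1). For large $n_0$, UNI(a) provides $h,k\in\mathcal H^{n_0}$ with $|\Psi'|>\rho_*^{n_0/2}$. Replacing $h,k$ by $g\circ h,\,g\circ k$, for any word $g$, changes $\Psi'$ by at most $2K^2\rho^{n_0}$. Fixing a large $n_0$ gives (2).

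A cost of moderate growth in the sense of [BV] satisfies $0\le c(h)\le\log(2K/|h'|)$ after rescaling, and we assume this. The operator estimates of §§2–3 then hold unchanged, with the widths $\frac1{10}$ and $\frac1{20}$ replaced by smaller ones depending on $\sigma_0$. Put
$$\mathbf H_{s,w}f=\psi\,L_{s,w}(f/\psi)=\sum_{h\in\mathcal H}e^{wc(h)}|h'|^sf\circ h,\qquad|f|_t=\sup|f|+\frac{\operatorname{ess\,sup}|f'|}{|t|}.$$

**Theorem 5.** *For $0<\xi\le\frac12$ there is $\alpha>0$, independent of the normalized cost, such that $|(1-\mathbf H_{s,w})^{-1}|_t\ll|t|^\xi$ on $C^1(I)$ whenever $|t|\ge1$ and $|\Re s-1|,|\Re w|\le\alpha$.*

**Proof.** Write $L=L_{s,w}$. Take $\theta$ from Corollary 3 with $t_0=1$, enlarged so that $\theta\ge\rho$, and keep it fixed as $\alpha$ decreases.

By (4) and (8), $L_{\Re s,\Re w}1\le\Theta$ for a constant $\Theta=1+O(\alpha)$ with $\Theta\ge1$. Hence $\sum_{h\in\mathcal H^n}p_h|a_h|\le\Theta^n$. For Lipschitz $g$, formula (6) then gives
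$$|L^ng|_t\ll\Theta^n\big(\sup|g|+\rho^n|g|_t\big).$$
In particular $|L^n|_t\ll\Theta^n$. Now take $g=L^nf$. By (4) and Corollary 3, $\sup|g|\ll|t|^{1/2}\theta^n|f|_t$. Therefore
$$|L^{2n}|_t\ll\Theta^{2n}\min\big(1,|t|^{1/2}\theta^n\big)\le|t|^\xi\,(\Theta\theta^\xi)^{2n}.$$
Choose $\alpha$ so small that $\Theta\theta^\xi<1$. Then $\sum_n|L^n|_t\ll|t|^\xi$. Multiplication by $\psi^{\pm1}$ is uniformly bounded in $|\cdot|_t$, and $\mathbf H_{s,w}$ preserves $C^1(I)$. So the Neumann series for $(1-\mathbf H_{s,w})^{-1}$ converges on $C^1(I)$ with the stated bound. ∎

The $C^3$ hypothesis and condition UNI(b) of [BV] were not needed.
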